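\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\osc}{\mathrm{osc}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Lipschitz regularity]{A Short Proof of Lipschitz Regularity for Integro-Differential Equations with Coercive Hamiltonians.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Lipschitz estimate of Barles, Ley and Topp for degenerate elliptic integro-differential equations with a superlinear Hamiltonian, under their original assumptions. The Bernstein change of variables is not needed. We compare the solution with a constant multiple of itself through a quadratic penalization, and we choose both according to the distance at which the Lipschitz bound would fail. The resulting constant is explicit and grows linearly with the oscillation of the solution.
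\end{abstract}

\maketitle

\section{Introduction}

Gradient bounds which are uniform in the discount factor are a basic tool in the study of ergodic problems and large time behavior for Hamilton-Jacobi equations. When the diffusion degenerates, such bounds have to come from the Hamiltonian. Consider the equation
\begin{equation}\label{eq}
\lambda u-\Tr(A(x)D^2u)-\I^j(u,x)+H(x,Du)=0\quad\mbox{in }\R^d,
\end{equation}
where $\lambda\geq0$, the matrix $A$ is nonnegative, $H\in C(\R^d\times\R^d)$ is superlinear in the gradient, and $\I^j$ is the L\'evy-It\^o operator
\begin{equation}\label{operator}
\I^j(\phi,x)=\int_{\R^d}[\phi(x+j(x,z))-\phi(x)-\mathbf 1_B(z)\langle D\phi(x),j(x,z)\rangle]\,\nu(dz).
\end{equation}
The main result of Barles, Ley and Topp~\cite[Theorem 3.1]{BLT} states that every bounded uniformly continuous solution of~\eqref{eq} is Lipschitz continuous, with a constant depending only on the data and on its oscillation. It requires no ellipticity and puts no restriction on the order of $\I^j$. The purpose of this note is to give a simpler proof of that theorem.

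The proof in~\cite{BLT} follows the weak Bernstein method of Barles~\cite{Barles91}, with the change of variables $u=e^v$ used for local equations in~\cite{BS}. This change creates a quadratic gradient term and makes the integral operator nonlinear. Most of the work then goes into that operator: one isolates the jumps which contribute with the wrong sign, bounds the corresponding increments of $v$ from both sides, linearizes the exponential, and deals with the singularity of the test function $L|x-y|$ (see~\cite[Lemmas 3.2 and A.1--A.3]{BLT}). The recent extensions to state-dependent measures by Ciomaga, L\^e, Ley and Topp~\cite{CLLT2} and by Davini and Ishii~\cite{DI} use the same change of variables.

None of these steps appears in our proof. Suppose that $u(x)-u(y)-L|x-y|$ has a positive supremum, approached at distance $|x-y|=r$. We then maximize
\begin{equation}\label{idea}
\mu u(x)-u(y)-\frac{L}{2r}|x-y|^2,\qquad\mbox{where}\quad 1-\mu=\frac{Lr}{16\,\osc(u)}.
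\end{equation}
Up to a constant, the paraboloid in~\eqref{idea} lies above the cone $L|x-y|$ and touches it where $|x-y|=r$. This keeps the two maximizing points at a distance comparable to $r$, so the gradient there has size $L$. The factor $\mu$ yields a gain of order $(1-\mu)L^m\sim rL^{m+1}$, where $m$ is the growth exponent of $H$. The dependence on $x$ costs only $rL^m$ for the Hamiltonian and $rL$ for the two diffusions, which remain linear. Hence $L$ cannot be large.

The separate ingredients are known. Comparing $\mu u$ with a supersolution through a quadratic penalization is the usual way to prove uniqueness for superlinear Hamiltonians; see~\cite[Proposition 2.1]{BLT}, whose localization we also borrow, and~\cite{CLLT1}, where the gradient at the maximum point is bounded in this way. Multiples of the solution give oscillation bounds in~\cite{LN}, and quadratic penalizations with an optimized coefficient are standard in continuous dependence estimates~\cite{JK}. A factor differing from $1$ by a multiple of $|x-y|$ is used to weight the viscosity inequalities for local equations in~\cite{CDLP,AT}. In~\cite{BLT} itself, the gain comes from applying (H1) below to the variable ratio $e^{v(y)-v(x)}$. What we add is the choice~\eqref{idea}, which fixes both the ratio and the penalization before the equation is used.

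\bigskip

\noindent
{\bf Notation and plan of the paper.}
We write $B_a(x)$ for the open ball of center $x$ and radius $a$, with $B_a=B_a(0)$ and $B=B_1$, and we set $\osc(u)=\sup u-\inf u$. Matrices carry the Euclidean norm $|\sigma|^2=\Tr(\sigma\sigma^T)$. By $\I^j[E](\phi,x,p)$ we mean the integral~\eqref{operator} restricted to $z\in E$, with $p$ in place of $D\phi(x)$, and we put
\[
\Lop\phi(x)=\Tr(A(x)D^2\phi(x))+\I^j(\phi,x).
\]
Solutions are understood in the viscosity sense of~\cite{BI}. Thus a subsolution satisfies $\lambda u(x)-\Lop\phi(x)+H(x,D\phi(x))\leq0$ whenever $\phi$ is a bounded $C^2$ function and $u-\phi$ has a global maximum at $x$, and a supersolution satisfies the reverse inequality at global minima.

Section~\ref{tools} lists the assumptions and two standard tools. The theorem is stated and proved in Section~\ref{lip}. The Appendix contains the elementary upper bound on $\lambda u$.

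\section{Assumptions and standard tools.}\label{tools}

Throughout the paper, $\nu$ is a nonnegative Borel measure, $j$ is measurable, and the hypotheses of~\cite[Theorem 3.1]{BLT} are in force. We keep their labels. All inequalities are required for every $x,y,z,p\in\R^d$.

\medskip

\noindent
{\bf (A)} \textsl{$A=\sigma\sigma^T$, where $\sigma:\R^d\to\R^{d\times k}$ satisfies, for some $L_\sigma\geq0$,
\[
|\sigma(x)|\leq L_\sigma,\qquad|\sigma(x)-\sigma(y)|\leq L_\sigma|x-y|.
\]}

\noindent
{\bf (H1)} \textsl{For some $m>1$ and $K,b_m>0$, and every $\mu\in(0,1)$,
\[
\mu H(x,\mu^{-1}p)-H(x,p)\geq(1-\mu)(b_m|p|^m-K).
\]}

\noindent
{\bf (H2')} \textsl{For some $L_H>0$, some modulus of continuity $\zeta$, and every $|q|\leq1$,
\[
H(y,p+q)-H(x,p)\leq L_H|x-y|(1+|p|^m)+\zeta(|q|)(1+|p|^{m-1}).
\]}

\noindent
{\bf (M')} \textsl{For some $C_\nu>0$, we have $\int_{\R^d}\min\{1,|z|^2\}\,\nu(dz)\leq C_\nu$.}

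\medskip

\noindent
{\bf (J1)} \textsl{For some $C_j>0$,
\[
|j(x,z)|\leq C_j|z|,\qquad|j(x,z)-j(y,z)|\leq C_j|z||x-y|.
\]}

\noindent
{\bf (J2)} \textsl{For every $a>0$ there is $C_a>0$ with
\[
\int_{B_a^c}|j(x,z)-j(y,z)|\,\nu(dz)\leq C_a|x-y|.
\]}

The only result we quote is the nonlocal Jensen-Ishii lemma of Barles and Imbert~\cite[Lemma 1 and Corollary 1]{BI}, on which the proof in~\cite{BLT} also relies.

\begin{lema}\label{JI}
Let $G_1,G_2$ be continuous, and let $u_1,u_2$ be bounded continuous functions satisfying, in the viscosity sense in $\R^d$,
\[
G_1(x,u_1,Du_1)\leq\Lop u_1,\qquad G_2(x,u_2,Du_2)\geq\Lop u_2.
\]
Let $\phi\in C^2(\R^{2d})$, and suppose that $u_1(x)-u_2(y)-\phi(x,y)$ has a global maximum at $(\bar x,\bar y)$. Set $p_1=D_x\phi(\bar x,\bar y)$ and $p_2=-D_y\phi(\bar x,\bar y)$. Then for each $\delta\in(0,1)$ there are symmetric matrices $X,Y$ such that
\begin{equation}\label{matrix}
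\begin{bmatrix}X&0\\0&-Y\end{bmatrix}\leq D^2\phi(\bar x,\bar y)+o_\delta(1)I_{2d}
\end{equation}
and
\begin{align*}
G_1(\bar x,u_1(\bar x),p_1)&\leq\Tr(A(\bar x)X)+\I^j[B_\delta^c](u_1,\bar x,p_1)+o_\delta(1),\\
G_2(\bar y,u_2(\bar y),p_2)&\geq\Tr(A(\bar y)Y)+\I^j[B_\delta^c](u_2,\bar y,p_2)-o_\delta(1),
\end{align*}
where $o_\delta(1)\to0$ as $\delta\to0$.
\end{lema}

Here the regularization parameter of~\cite{BI} is taken small with $\delta$. The integrals of the test function over $B_\delta$ are $O(\int_{B_\delta}|z|^2\nu(dz))$ by (J1), and are included in $o_\delta(1)$. The statement in~\cite{BI} has a single nonlinearity, with no monotonicity required in the unknown. It covers ours, since we may add a constant to $u_1$ to separate the ranges of $u_1$ and $u_2$, and then interpolate between the two nonlinearities.

\medskip

To localize, fix $\psi\in C^2(\R^d)$ with $0\leq\psi\leq1$, $\psi(0)=0$ and $\psi=1$ in $B^c$, and set $\psi_\beta(x)=\psi(\beta x)$. Then $\psi_\beta\to0$ pointwise as $\beta\to0$. Moreover, uniformly in $x$ and in the Borel set $E$,
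\begin{equation}\label{loc}
|D\psi_\beta(x)|+|D^2\psi_\beta(x)|+|\I^j[E](\psi_\beta,x,D\psi_\beta(x))|\leq o_\beta(1),
\end{equation}
where $o_\beta(1)\to0$ as $\beta\to0$. This is clear for the derivatives. By (J1), the absolute value of the integrand is at most $C\beta^2|z|^2$ in $B$ and $\min\{1,C\beta|z|\}$ in $B^c$, with $C$ independent of $x$ and $\beta$. The last term therefore tends to $0$ by (M') and dominated convergence.

\section{Lipschitz regularity - quadratic penalization.}\label{lip}

With $C_1$ given by (J2) for $a=1$, define
\[
\Gamma=3L_\sigma^2+2C_j^2C_\nu+2C_1+C_\nu,\qquad H_0=\sup_{x\in\R^d}\max\{-H(x,0),0\}.
\]
Both quantities depend only on the data. Lemma~\ref{zero} shows that if $u$ is a bounded continuous solution of~\eqref{eq}, then $H_0$ is finite and $\lambda u\leq H_0$.

\begin{teo}\label{main}{\bf (Lipschitz regularity)}
Let $\lambda\geq0$ and assume (A), (H1), (H2'), (M'), (J1) and (J2). Then every bounded uniformly continuous viscosity solution $u$ of~\eqref{eq} satisfies
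\[
|u(x)-u(y)|\leq L_*|x-y|\quad\mbox{for all }x,y\in\R^d,
\]
where
\begin{equation}\label{Lstar}
L_*=\max\Big\{2,\ 2\Big(\frac{2(K+H_0)}{b_m}\Big)^{1/m},\ \frac{32(3L_H+2\Gamma)}{b_m}\,\osc(u)\Big\}.
\end{equation}
\end{teo}

\noindent
{\bf\textit{Proof:}} If the conclusion fails, there is $L>L_*$ such that
\[
M:=\sup_{x,y\in\R^d}\{u(x)-u(y)-L|x-y|\}>0.
\]

\noindent
1.- \textsl{The test function.} Let $(x_n,y_n)$ be a maximizing sequence for $M$. For large $n$ we have $L|x_n-y_n|\leq\osc(u)$ and $u(x_n)-u(y_n)\geq M/2$. By uniform continuity, $|x_n-y_n|$ stays away from $0$. Along a subsequence, therefore, $|x_n-y_n|\to r$ with $0<Lr\leq\osc(u)$. Define $\mu\in(0,1)$ and $\phi$ by
\begin{equation}\label{choice}
(1-\mu)\,\osc(u)=\frac{Lr}{16},\qquad\phi(x,y)=\frac{L}{2r}|x-y|^2+\psi_\beta(y).
\end{equation}
The numbers $L,r,\mu$ remain fixed from now on.

To locate the maximum of $\mu u(x)-u(y)-\phi(x,y)$, set
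\begin{align*}
g(x,y)&=\big[M+L|x-y|-u(x)+u(y)\big]+(1-\mu)\big[u(x)-\inf u\big],\\
F(x,y)&=g(x,y)+\frac{L}{2r}\big(|x-y|-r\big)^2.
\end{align*}
Both square brackets are nonnegative, so $F\geq g\geq0$. Evaluating $F$ along $(x_n,y_n)$ gives $\inf F\leq(1-\mu)\,\osc(u)=Lr/16$. When the square is expanded, the terms $L|x-y|$ cancel, and
\[
\mu u(x)-u(y)-\phi(x,y)=\mbox{constant}-\big(F(x,y)+\psi_\beta(y)\big).
\]
Since $\psi_\beta\to0$ pointwise, for all small $\beta$ we have
\[
\inf_{x,y}\{F(x,y)+\psi_\beta(y)\}<\min\{1+\inf F,\ Lr/8\}.
\]
Now $\psi_\beta(y)=1$ when $|y|\geq1/\beta$, and $F(x,y)\geq Lr/8$ when $\big||x-y|-r\big|\geq r/2$. Hence minimizing sequences are bounded and the infimum is attained at some $(\bar x,\bar y)$. This point is a global maximum of $\mu u(x)-u(y)-\phi(x,y)$, and
\begin{equation}\label{where}
\frac r2\leq|\bar x-\bar y|\leq\frac{3r}2,\qquad g(\bar x,\bar y)\leq\frac{Lr}8.
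\end{equation}

Put $p=\frac Lr(\bar x-\bar y)$ and $q=D\psi_\beta(\bar y)$, so that $L/2\leq|p|\leq3L/2$ and $|q|\leq o_\beta(1)$. The function $w=\mu u$ solves $\lambda w-\Lop w+\mu H(x,\mu^{-1}Dw)=0$. We apply Lemma~\ref{JI} to $\mu u$ and $u$ and subtract the two inequalities. This gives
\begin{equation}\label{HAB}
\mathcal H\leq\mathcal A+\mathcal B+o_\delta(1),
\end{equation}
where
\begin{align*}
\mathcal H&=\lambda(\mu u(\bar x)-u(\bar y))+\mu H(\bar x,\mu^{-1}p)-H(\bar y,p-q),\\
\mathcal A&=\Tr(A(\bar x)X)-\Tr(A(\bar y)Y),\\
\mathcal B&=\I^j[B_\delta^c](\mu u,\bar x,p)-\I^j[B_\delta^c](u,\bar y,p-q).
\end{align*}
Below, $o_\delta(1)\to0$ as $\delta\to0$ for fixed $\beta$, while $o_\beta(1)$ does not depend on $\delta$.

\medskip

\noindent
2.- \textsl{Estimate for $\mathcal A$.} Evaluate~\eqref{matrix} on the vectors $(\sigma(\bar x)e_i,\sigma(\bar y)e_i)$, where $(e_i)$ is the standard basis of $\R^k$, and sum over $i$. By (A), \eqref{loc} and~\eqref{where},
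\[
\mathcal A\leq\frac Lr|\sigma(\bar x)-\sigma(\bar y)|^2+o_\beta(1)+o_\delta(1)\leq3L_\sigma^2Lr+o_\beta(1)+o_\delta(1).
\]

\noindent
3.- \textsl{Estimate for $\mathcal H$.} By~\eqref{where}, $u(\bar x)-u(\bar y)\geq L|\bar x-\bar y|-g(\bar x,\bar y)>0$. Therefore
\[
\lambda(\mu u(\bar x)-u(\bar y))\geq-(1-\mu)\lambda u(\bar x)\geq-(1-\mu)H_0.
\]
Adding and subtracting $H(\bar x,p)$, and using (H1) and (H2'), we get
\[
\mathcal H\geq(1-\mu)(b_m|p|^m-K-H_0)-\frac32L_Hr(1+|p|^m)-o_\beta(1).
\]

\noindent
4.- \textsl{Estimate for $\mathcal B$.} For a given $z$, write $x'=\bar x+j(\bar x,z)$, $y'=\bar y+j(\bar y,z)$ and
\[
h=j(\bar x,z)-j(\bar y,z),\qquad\Delta=\big(\mu u(x')-u(y')\big)-\big(\mu u(\bar x)-u(\bar y)\big).
\]
Then
\[
\mathcal B=\int_{B\setminus B_\delta}\big[\Delta-\langle p,h\rangle-\langle q,j(\bar y,z)\rangle\big]\nu(dz)+\int_{B^c}\Delta\,\nu(dz).
\]
For the small jumps, the maximality of $(\bar x,\bar y)$ gives
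\[
\Delta\leq\phi(x',y')-\phi(\bar x,\bar y)=\langle p,h\rangle+\frac L{2r}|h|^2+\psi_\beta(y')-\psi_\beta(\bar y).
\]
For the large jumps, $g\geq0$ and~\eqref{where} give
\[
\Delta=L\big(|x'-y'|-|\bar x-\bar y|\big)+g(\bar x,\bar y)-g(x',y')\leq L|h|+\frac{Lr}8.
\]
We integrate these bounds using (J1), (J2) and (M'). The terms containing $\psi_\beta$ and $q$ add up to $\I^j[B\setminus B_\delta](\psi_\beta,\bar y,q)$, which is controlled by~\eqref{loc}. Thus
\begin{align*}
\mathcal B&\leq\frac L{2r}C_j^2C_\nu|\bar x-\bar y|^2+LC_1|\bar x-\bar y|+C_\nu\frac{Lr}8+o_\beta(1)\\
&\leq(2C_j^2C_\nu+2C_1+C_\nu)Lr+o_\beta(1).
\end{align*}

\noindent
5.- \textsl{Conclusion.} Insert the three estimates into~\eqref{HAB}, substitute the value of $1-\mu$ from~\eqref{choice}, and divide by $r$:
\[
\frac{L}{16\,\osc(u)}\big(b_m|p|^m-K-H_0\big)\leq\frac32L_H(1+|p|^m)+\Gamma L+o_\beta(1)+o_\delta(1).
\]
Since $|p|\geq L/2>L_*/2$, we have $|p|\geq1$, $L\leq2|p|^m$ and $K+H_0\leq b_m|p|^m/2$. Dividing by $|p|^m$, we find
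\[
\frac{b_mL}{32\,\osc(u)}\leq3L_H+2\Gamma+o_\beta(1)+o_\delta(1).
\]
Letting $\delta\to0$ and then $\beta\to0$ gives $L\leq L_*$, a contradiction.
\qed

\begin{remark}
The constant~\eqref{Lstar} does not depend on $\lambda$, as the application to the ergodic problem in~\cite{BLT} requires. It grows linearly with $\osc(u)$, and it stays bounded as $m\to1$ when the other constants are fixed. By comparison, after the exponential change of variables the diffusion terms are of order $L^2|\bar x-\bar y|$, and absorbing them into $L^{m+1}|\bar x-\bar y|$ introduces the exponent $1/(m-1)$ in the bound of~\cite{BLT}.
\end{remark}

\appendix
\section{}

We check here the usual maximum principle bound on $\lambda u$. Since boundedness of $H(\cdot,0)$ is not among the hypotheses, we also verify that $H_0$ is finite.

\begin{lema}\label{zero}
If $u$ is a bounded continuous viscosity solution of~\eqref{eq}, then $H_0<\infty$ and $\lambda u\leq H_0$ in $\R^d$.
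\end{lema}

\noindent
{\bf\textit{Proof:}} Fix $x_0\in\R^d$ and let $\chi=(1+\osc(u))\,\psi_\beta(\cdot-x_0)$. The function $u+\chi$ has a global minimum at some $x_-\in B_{1/\beta}(x_0)$. The function $u-\chi$ has a global maximum at some $x_+$, and $u(x_+)\geq u(x_0)$. The viscosity inequalities at these two points, together with (A), (H2') and~\eqref{loc}, give for small $\beta$
\begin{gather*}
-\lambda\|u\|_\infty\leq\Lop\chi(x_-)+H(x_-,-D\chi(x_-))\leq H(x_0,0)+L_H/\beta+o_\beta(1),\\
\lambda u(x_0)\leq\Lop\chi(x_+)-H(x_+,D\chi(x_+))\leq H_0+o_\beta(1),
\end{gather*}
with $o_\beta(1)$ independent of $x_0$. The first line, for one fixed $\beta$, shows that $H_0<\infty$. Letting $\beta\to0$ in the second gives $\lambda u(x_0)\leq H_0$.
\qed

\end{document}
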